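\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amscd,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cyc}{\mathrm{cyc}}

\title{Cylindrical homomorphisms and the complement of a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Voineagu's theorems on the cylindrical homomorphism in the Lawson homology of a hypersurface $X\subset\PP^{n+1}$ of small degree. The complement of $X$ is the image of a bundle of affine spaces under a proper map, and the theorems follow from this by localization, homotopy invariance and the projection formula. For cycles of low dimension the proof also applies to arbitrarily singular hypersurfaces.
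\end{abstract}

\maketitle
\tableofcontents

The algebraic $r$-cycles on a complex projective variety $X$ form a topological group $\cZ_r(X)$. Its homotopy groups $L_rH_m(X)=\pi_{m-2r}\cZ_r(X)$, $m\geq 2r$, are the Lawson homology groups of $X$, and they come with cycle maps
$$\cyc_{r,m}:L_rH_m(X)\rightarrow H_m(X).$$
The kernel $L^{hom}_rH_m(X)$ is in general hard to compute. For $m=2r$ it is the Griffiths group.

Let $X\subset\PP^{n+1}$ be a generic hypersurface of degree $3\leq d\leq n+1$ and let $k=[\frac{n+1}{d}]$. Assume that the Fano variety of $k$-planes of $X$ has dimension at least $n-2k$, and let $\Omega_X$ be a general linear section of it of dimension $n-2k$. The main theorems of Voineagu (\cite{Voin}, Theorems 4.1 and 4.3) say that the cylindrical homomorphism
$$L^{hom}_{r-k}H_{m-2k}(\Omega_X)_\QQ\rightarrow L^{hom}_rH_m(X)_\QQ$$
is surjective for all $r$, that a fixed nonzero integer kills $L^{hom}_rH_m(X)$ if $r\leq k$ or $r\geq n-k-1$, and that a fixed nonzero integer kills the cokernel of $\cyc_{r,n}$ if $r\leq k$ or $r\geq n-k$. The purpose of this paper is to give a simpler proof of these statements.

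The proof in \cite{Voin} adapts the work of Lewis \cite{Le} on Chow groups. Lewis views $X$ as a hyperplane section of the cyclic cover $Z$ of $\PP^{n+1}$ branched along $X$, covers $Z$ by a family of $k$-planes $P(Z)\rightarrow\Omega_Z$, and studies the inverse image $X'\subset P(Z)$ of $X$. The fibres of $X'\rightarrow\Omega_Z$ jump in dimension over $\Omega_X$. Most of the work in \cite{Voin} goes into splitting $\cZ_r(X')$ into $k+1$ summands, by means of the projective bundle theorem, the inversion of a triangular operator and a diagram chase (Theorem 2.5 and the Appendix there). A weak Lefschetz type statement (Theorem 3.1 there) then shows that $k$ of the summands do not contribute.

Another route goes through Chow motives, on which Lawson homology is defined by Hu and Li \cite{HL}. Under a covering condition, Chatzistamatiou \cite{Ch} shows that the primitive motive of $X$ is a summand of a twist of the motive of a Pl\"ucker linear section of the Fano variety; see also Lewis and Sert\"oz \cite{LS}. He computes the composition of the incidence correspondence with its transpose on the universal doubled incidence variety. A calculation with Chern and Segre classes then shows that the diagonal occurs with nonzero coefficient.

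We keep Lewis's family of planes, but we look at the complement of $X'$. A $k$-plane of $Z$ either lies in $X$ or meets $X$ in a hyperplane. So $P(Z)\setminus X'$ is an $\Aff^k$-bundle over $\Omega_Z\setminus\Omega_X$, and it maps properly onto $\PP^{n+1}\setminus X$. Up to a fixed multiple, every class on $\PP^{n+1}\setminus X$ therefore comes from $\Omega_Z\setminus\Omega_X$, and its boundary in $X$ comes from $\Omega_X$. This argument needs no decomposition of a cycle space or of a motive and no Chern class computation. It also does not need $\Omega_Z$ or $X'$ to be smooth, irreducible or of the expected dimension.

The use of planes which meet $X$ only in a hyperplane goes back to Roitman and to Esnault, Levine and Viehweg \cite{ELV}. The closest precedent we know for our point of view is the paper of Bloch, Esnault and Levine \cite{BEL}. They cover $\PP^{n+1}\setminus X$ by lines meeting $X$ in one point, which is the case $k=1$ of the picture above, in order to decompose the diagonal in relative motivic cohomology. The Chow group counterpart of our vanishing statement for $r\leq k$ is due to Lewis \cite{Le} for generic hypersurfaces, to Otwinowska \cite{Ot} for smooth ones, and to Hirschowitz and Iyer \cite{HI} in general.

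The first section lists the standard properties of Lawson homology that we use. The second section sets up Lewis's construction and proves the two geometric facts that we need. The third section contains the argument sketched above. In the fourth section we deduce the main theorems and recall their application to cubics. No result of \cite{Voin} or \cite{Le} is used.

\section{Notations and background}

A variety is a reduced quasi-projective scheme over $\mathbb{C}$, possibly singular or reducible. We write $H_m(Y)$ for the integral Borel--Moore homology of $Y^{an}$, which is singular homology if $Y$ is projective. Whenever we write $L_rH_m(Y)$ it is understood, as in \cite{Voin}, that $m\geq 2r$. The kernel and the cokernel of $\cyc_{r,m}$ are denoted by $L^{hom}_rH_m(Y)$ and $C_{r,m}(Y)$.

For $r<0$ one sets $\cZ_r(Y)=\cZ_0(Y\times\Aff^{-r})$, and the operations below are extended to negative indices by taking products with an affine space (\cite{HL}, Section 2). We use the following facts.

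\medskip
(L1) \emph{Localization} (\cite{LF}, \cite{FG}). Proper push-forward and flat pull-back of cycles are continuous. If $Y'\subset Y$ is closed, the exact sequence
$$0\rightarrow\cZ_r(Y')\rightarrow\cZ_r(Y)\rightarrow\cZ_r(Y\setminus Y')\rightarrow 0$$
induces a long exact sequence
$$\cdots\rightarrow L_rH_{m+1}(Y)\rightarrow L_rH_{m+1}(Y\setminus Y')\stackrel{\partial}{\rightarrow}L_rH_m(Y')\rightarrow L_rH_m(Y)\rightarrow\cdots,$$
which is natural for continuous homomorphisms of such short exact sequences.

\medskip
(L2) \emph{Homotopy invariance} (\cite{FG}, Proposition 2.3). If $p:A\rightarrow B$ is a Zariski locally trivial $\Aff^k$-bundle, then $p^*:L_{r-k}H_{m-2k}(B)\rightarrow L_rH_m(A)$ is an isomorphism. (The general case follows from that of a trivial bundle by (L1), the five lemma and noetherian induction on $B$.)

\medskip
(L3) \emph{Projection formula} (\cite{P}, Lemma 11; \cite{HL}, Section 2.3). Let $f:Y\rightarrow U$ be a proper, generically finite map of degree $e$ between smooth irreducible varieties of the same dimension. Then the Gysin map $f^*:L_rH_m(U)\rightarrow L_rH_m(Y)$ satisfies $f_*f^*=e\cdot\mathrm{id}$.

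\medskip
(L4) \emph{Cycle maps} (\cite{LF2}, \cite{FG}; \cite{Fil}, Section 1). The cycle maps commute with proper push-forwards, flat pull-backs, Gysin maps and $\partial$. The map $\cyc_{j,m}$ factors through $\cyc_{r,m}$ for $r\leq j$. For $r\leq 0$ the map $\cyc_{r,m}$ is an isomorphism for every variety, by the Dold--Thom theorem.

\medskip
(L5) \emph{Two computations} (\cite{L}; \cite{F}, Theorem 4.6). The cycle maps of a projective space are isomorphisms. If $Y$ is smooth, projective and of pure dimension, then $L^{hom}_rH_m(Y)=0$ for $r\geq\dim Y-1$.

\section{About the $k$-planes of the cyclic cover}

For a closed subset $V$ of a projective space, let $\Omega_V(j)$ be the Fano variety of $j$-planes contained in $V$. We need the classical existence theorem for these varieties.

\begin{theorem}[Borcea \cite{Bor}; Debarre--Manivel \cite{DM}, Th\'eor\`eme 2.1]
\label{fano}
Let $V\subset\PP^M$ be the zero set of $c$ forms of degrees $d_1,\dots,d_c$. Assume that
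$$\delta:=(j+1)(M-j)-\sum_{i=1}^c\binom{d_i+j}{j}\geq 0\quad\text{and}\quad M-2j-c\geq 0.$$
Then $\Omega_V(j)$ is non-empty. If the forms are generic, it is smooth of pure dimension $\delta$.
\end{theorem}

Under these assumptions $\dim\Omega_V(j)\geq\delta$ for arbitrary forms, because $\Omega_V(j)$ is locally defined by $\sum_i\binom{d_i+j}{j}$ equations in the Grassmannian.

For the rest of the paper we fix $3\leq d\leq n+1$, put $k=[\frac{n+1}{d}]$, and assume that
\begin{equation}
\label{num}
l:=(k+1)(n+1-k)-\binom{d+k}{k}-(n-2k)\geq 0.
\end{equation}
This is the standing hypothesis of \cite{Voin}. Note that $n-2k\geq 0$. For a generic hypersurface $X\subset\PP^{n+1}$ of degree $d$, condition (\ref{num}) says that $\dim\Omega_X(k)\geq n-2k$.

The following construction is due to Lewis \cite{Le}. Let $F(x_0,\dots,x_{n+1})$ be any nonzero form of degree $d$, and put
$$X=\{F=0\}\subset\PP^{n+1},\qquad Z=\{F+t^d=0\}\subset\PP^{n+2}.$$
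We identify $X$ with $Z\cap\{t=0\}$. Forgetting the coordinate $t$ gives a finite surjective map $\nu:Z\rightarrow\PP^{n+1}$, which is the identity on $X$ and satisfies $\nu^{-1}(X)=X$ as sets.

Let $\Omega_Z$ be the intersection of $\Omega_Z(k)$ with $l$ general hyperplanes in any projective embedding, and let $\Omega_X=\Omega_Z\cap\Omega_X(k)$. If $X$ is generic, Theorem \ref{fano} and Bertini's theorem show that $\Omega_X$ is smooth of pure dimension $n-2k$. Let
$$\Omega_Z\stackrel{\rho_Z}{\longleftarrow}P(Z)\stackrel{\pi_Z}{\longrightarrow}Z,\qquad \Omega_X\stackrel{\rho_X}{\longleftarrow}P(X)\stackrel{\pi_X}{\longrightarrow}X$$
be the tautological $\PP^k$-bundles with their two projections.

\begin{definition}
The cylindrical homomorphism is the map
$$\Phi=\pi_{X*}\rho_X^*:L_{r-k}H_{m-2k}(\Omega_X)\rightarrow L_rH_m(X).$$
\end{definition}

This is the map of (\cite{Voin}, Definition 2.3), where $\pi_X$ is written as a composition $P(X)\rightarrow X'\rightarrow X$. We now put $q=\nu\circ\pi_Z:P(Z)\rightarrow\PP^{n+1}$ and pass to the complements
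$$U=\PP^{n+1}\setminus X,\qquad B=\Omega_Z\setminus\Omega_X,\qquad A=q^{-1}(U).$$

\begin{lemma}
\label{geom}
With these notations:

a) The restriction $q_U:A\rightarrow U$ of $q$ is proper and surjective.

b) The map $\rho_Z$ restricts to a Zariski locally trivial $\Aff^k$-bundle $p:A\rightarrow B$.
\end{lemma}

\begin{proof}
a) The map $q_U$ is a base change of the proper map $q$. As $\nu$ is surjective, it suffices to show that every $z\in Z$ lies on a plane of $\Omega_Z$. In coordinates with $z=[1:0:\dots:0]$, the equation of $Z$ is
$$\sum_{i=1}^dy_0^{d-i}g_i(y_1,\dots,y_{n+2})=0,\qquad \deg g_i=i.$$
Choose a hyperplane $\PP^n$ of $\{y_0=0\}$ on which $g_1$ vanishes, and let $V\subset\PP^n$ be the zero set of $g_2,\dots,g_d$. Joining with $z$ embeds $\Omega_V(k-1)$ in $\Omega_Z(k)$. Theorem \ref{fano} applies with $M=n$, $j=k-1$ and $c=d-1$. Indeed, from $\sum_{i=0}^d\binom{i+k-1}{k-1}=\binom{d+k}{k}$ and $n+1\geq kd$ we get
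$$\delta=k(n+1-k)-\binom{d+k}{k}+1+k=l,\qquad M-2j-c\geq(k-1)(d-2)\geq 0.$$
So $\Omega_V(k-1)$ is a non-empty projective variety of dimension at least $l$. It therefore meets the intersection of the $l$ hyperplanes which define $\Omega_Z$.

b) Write $P(Z)$ as the bundle of lines in the tautological vector bundle $S$ of rank $k+1$ on $\Omega_Z$. The coordinate $t$ is a section of $S^\vee$ with zero set $\Omega_X$, and $A=\{t\neq 0\}\subset P(Z)$. Hence $A$ lies over $B$. Locally on $B$ we can complete $t$ to a basis $t,u_1,\dots,u_k$ of $S^\vee$, and the functions $u_i/t$ trivialize $A$.
\end{proof}

\section{The Lawson homology groups of the complement}

In this section $X$ is an arbitrary hypersurface of degree $d$. We show that a multiple of the boundary map $\partial:L_rH_{m+1}(U)\rightarrow L_rH_m(X)$ factors through the cylindrical homomorphism.

\begin{proposition}
\label{key}
There are an integer $e>0$ and, for all $m\geq 2r\geq 0$, homomorphisms
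$$\sigma:L_rH_{m+1}(U)\rightarrow L_{r-k}H_{m-2k}(\Omega_X)$$
which commute with the cycle maps and satisfy $\Phi\circ\sigma=e\,\partial$.
\end{proposition}

\begin{proof}
Consider the diagram of cycle groups
$$\begin{CD}
\cZ_{r-k}(\Omega_X) @>>> \cZ_{r-k}(\Omega_Z) @>>> \cZ_{r-k}(B)\\
@VV{\pi_{X*}\rho_X^*}V @VV{q_*\rho_Z^*}V @VV{q_{U*}p^*}V\\
\cZ_r(X) @>>> \cZ_r(\PP^{n+1}) @>>> \cZ_r(U).
\end{CD}$$
(If $r<k$, multiply every variety by $\Aff^{k-r}$ and raise every index by $k-r$.) The left square commutes because $P(X)=\rho_Z^{-1}(\Omega_X)$ and $q|_{P(X)}=\pi_X$. The right square commutes because push-forward and pull-back of cycles commute with restriction to open sets. By (L1),
\begin{equation}
\label{square}
\Phi\circ\partial=\partial\circ q_{U*}p^*.
\end{equation}

By Lemma \ref{geom} a), the generic fibre of $q_U$ has a closed point. Let $g:Y\rightarrow A$ be a projective resolution of singularities of the closure of this point in $A$. Then $f=q_U\circ g:Y\rightarrow U$ is as in (L3), of some degree $e>0$. By Lemma \ref{geom} b) and (L2), the map $p^*$ is invertible on Lawson homology. Define $\sigma$ as the composition
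$$L_rH_{m+1}(U)\xrightarrow{g_*f^*}L_rH_{m+1}(A)\xrightarrow{(p^*)^{-1}}L_{r-k}H_{m+1-2k}(B)\xrightarrow{\partial}L_{r-k}H_{m-2k}(\Omega_X).$$
It commutes with the cycle maps by (L4). Finally, (\ref{square}) and (L3) give
$$\Phi\circ\sigma=\partial\circ q_{U*}g_*f^*=\partial\circ f_*f^*=e\,\partial.$$
\end{proof}

\section{Applications}

We now deduce the main theorems. For generic $X$ they give Theorems 4.1 and 4.3 of \cite{Voin}. Let $\iota:X\hookrightarrow\PP^{n+1}$ be the inclusion, and let $e$ be the integer of Proposition \ref{key}, which does not depend on $r$ or $m$.

\begin{theorem}
\label{ker}
Let $X\subset\PP^{n+1}$ be any hypersurface of degree $3\leq d\leq n+1$, and assume (\ref{num}). Then, for all $m\geq 2r\geq 0$, the cokernel of
$$\Phi:L^{hom}_{r-k}H_{m-2k}(\Omega_X)\rightarrow L^{hom}_rH_m(X)$$
is killed by $e$. In particular this map is rationally surjective. Moreover,
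$$e\,L^{hom}_rH_m(X)=0,\qquad\text{and hence}\qquad L^{hom}_rH_m(X)_\QQ=0,$$
for $r\leq k$ and, if $X$ is generic, also for $r\geq n-k-1$.
\end{theorem}

\begin{proof}
Let $\alpha\in L^{hom}_rH_m(X)$. The cycle maps of $\PP^{n+1}$ are injective, so $\iota_*\alpha=0$ and $\alpha=\partial\beta$ for some $\beta\in L_rH_{m+1}(U)$. Since $\partial\,\cyc(\beta)=\cyc(\alpha)=0$, the class $\cyc(\beta)$ is the restriction of a class in $H_{m+1}(\PP^{n+1})$. By (L5) the latter is $\cyc(\gamma)$ for some $\gamma\in L_rH_{m+1}(\PP^{n+1})$. Replacing $\beta$ by $\beta-\gamma|_U$, we keep $\partial\beta=\alpha$ and obtain $\cyc(\beta)=0$. Proposition \ref{key} now gives
$$e\alpha=\Phi(\sigma\beta),\qquad\sigma\beta\in L^{hom}_{r-k}H_{m-2k}(\Omega_X).$$
This proves the first assertion.

If $r\leq k$, the group $L^{hom}_{r-k}H_{m-2k}(\Omega_X)$ is zero by (L4). If $X$ is generic and $r\geq n-k-1$, it is zero by (L5), because $\Omega_X$ is smooth of pure dimension $n-2k$ and $r-k\geq n-2k-1$. In both cases $e\alpha=0$.
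\end{proof}

\begin{theorem}
\label{coker}
Let $X\subset\PP^{n+1}$ be any hypersurface of degree $3\leq d\leq n+1$, and assume (\ref{num}). Then, for $0\leq r\leq k$ and all $m\geq 2r$,
$$de\,C_{r,m}(X)=0\qquad\text{and}\qquad\cyc_{r,m}\otimes\QQ:L_rH_m(X)_\QQ\simeq H_m(X)_\QQ.$$
In the middle dimension $m=n\geq 2r$, this holds whenever $r\leq k$ or $r\geq n-k$.
\end{theorem}

\begin{proof}
Let $a\in H_m(X)$. There is a class $h$ in the image of $\cyc_{r,m}$ with $\iota_*(da-h)=0$. Indeed, if $m$ is odd or $m>2n$ we take $h=0$. If $m=2j\leq 2n$, then $F$ cuts out a $j$-cycle of degree $d$ on a general $(j+1)$-plane, and we take a multiple of its class. This class is in the image of $\cyc_{r,m}$ by (L4), since $j\geq r$.

Thus $da-h=\partial b$ for some $b\in H_{m+1}(U)$. The case $r=0$ of Proposition \ref{key} gives
$$de\,a=eh+\Phi(\sigma b),\qquad\sigma b\in H_{m-2k}(\Omega_X).$$
As $r-k\leq 0$, we have $\sigma b=\cyc(\xi)$ for some $\xi\in L_{r-k}H_{m-2k}(\Omega_X)$. Hence $de\,a=eh+\cyc(\Phi\xi)$ lies in the image of $\cyc_{r,m}$. So $de\,C_{r,m}(X)=0$, and $\cyc_{r,m}\otimes\QQ$ is surjective. It is injective by Theorem \ref{ker}.

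Finally, if $n\geq 2r$ and $r\geq n-k$, then $r\leq n-r\leq k$, so this case has already been treated.
\end{proof}

We end with Voineagu's application to cubics. The deduction is the one in \cite{Voin}, and we include it for the reader's convenience.

\begin{corollary}
Let $X$ be a generic cubic of dimension $n=5$, $6$ or $8$. Then $\cyc_{r,m}\otimes\QQ$ is always injective, and it is bijective except possibly when $2r=m=n$. Moreover, $X$ satisfies Suslin's conjecture: $\cyc_{r,m}$ is injective for $m\geq n+r-1$ and bijective for $m\geq n+r$.
\end{corollary}

\begin{proof}
We have $(n,k,l)=(5,2,1)$, $(6,2,3)$ or $(8,3,2)$. In each case $n-k-1\leq k+1$, so $e$ kills all the kernels by Theorem \ref{ker}. If $m\neq n$, the cokernel is torsion, because $H_m(X)_\QQ$ is zero or spanned by a linear section, by the weak Lefschetz theorem. If $m=n>2r$, then $r\leq k$ and the cokernel is torsion by Theorem \ref{coker}.

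By \cite{Voin0} and the Bloch--Kato conjecture, proved by Rost and Voevodsky \cite{Voe}, for any smooth projective $n$-fold and any $m\geq n+r-1$ the kernel of $\cyc_{r,m}$ is divisible and the cokernel is torsion free. A divisible group killed by $e$ is zero, and so is a torsion group which is torsion free.
\end{proof}

\end{document}
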